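# Voisin's conjecture for elliptic K3 surfaces, via rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin conjectured that $z\times z'=z'\times z$ for zero-cycles of degree zero on a surface with $p_g=1$ and $q=0$. Laterveer stated this for five classes of surfaces. We give a short proof for every such surface with a genus one fibration, using the invariants of a binary quartic and the Miyaoka–Mori theorem. This covers four of the five classes in full, and all K3 surfaces of Picard number at least 5. The remaining class consists of the $\rho$-maximal surfaces with finite-dimensional motive. There the original proof has a gap, and we show that the statement is equivalent to a case of the Hodge conjecture. We prove that case for motives of abelian type, but not in general.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have rational coefficients. For a smooth projective surface $X$, consider the property

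$$
z\times z'=z'\times z\ \text{ in } \mathrm{CH}_0(X\times X)\quad\text{for all } z,z'\in \mathrm{CH}_0(X) \text{ of degree } 0. \tag{V}
$$

Voisin [V1] conjectured that (V) holds when $p_g=1$ and $q=0$.

### Previous results

Voisin proved (V) for Kummer surfaces and for K3 double planes branched along two cubics. The main theorem of Laterveer [L1] asserts (V) for:

1. surfaces with $p_g=1$, $q=0$ and finite-dimensional motive that are $\rho$-maximal, meaning $\rho=h^{1,1}$;
2. Kunev surfaces;
3. K3 surfaces with a Shioda–Inose structure;
4. K3 double planes branched along an irreducible conic and an irreducible quartic;
5. K3 double planes branched along six lines.

Each case has its own proof there. Together, the proofs of (2)–(5) use Voisin's two theorems above, her theorem on symplectic involutions, and her method of spreading cycles over a family. They also use Paranjape's Kuga–Satake correspondence, Kimura's nilpotence theorem and Beauville's decomposition.

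Laterveer later simplified the reduction of (2) to the two-cubics theorem [L2]. That paper records double planes branched along a line and a quintic as an open case.

Other K3 examples come from a criterion that needs both an algebraic Kuga–Satake correspondence and a finite-dimensional motive [L1, BL]. Algebraicity has recently been announced for all K3 surfaces [O]. To my knowledge, finite-dimensionality is known only for special families; see [BL, FF, G]. We use none of these results.

### New results

**Theorem A.** *Let $X$ be a smooth projective surface with $p_g=1$ and $q=0$. If $X$ is birational to a surface fibred in curves of genus one, then $X$ satisfies* (V).

**Corollary.** *Property* (V) *holds for:*

- *every projective K3 surface with $\rho\ge5$;*
- *every K3 surface birational to a double plane branched along a singular sextic;*
- *every Kunev surface.*

*In particular, it holds in cases* (2), (3), (4) *and* (5).

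Thus one argument replaces four. It uses no motives, no spreading of cycles and no earlier case of the conjecture. It also reproves Voisin's two theorems, settles the case of a line and a quintic, and applies to 18-dimensional families of K3 surfaces with generic Picard number 2.

For case (1), let $T\subset H^2(X,\mathbb Q)$ be the orthogonal complement of the divisor classes. If $X$ is $\rho$-maximal with $p_g=1$, then $\dim T=2$, and $\bigwedge^2T\subset H^4(X\times X,\mathbb Q)$ is a line of Hodge classes.

**Theorem B.** *Let $X$ be a $\rho$-maximal surface with $p_g=1$ and $q=0$.*

*(a) If $X$ has finite-dimensional motive, then* (V) *holds if and only if $\bigwedge^2T$ is spanned by an algebraic class.*

*(b) If the motive of $X$ is of abelian type, or if $X$ is not of general type, then* (V) *holds.*

**What is not proved.** I do not prove (1) for a surface of general type whose motive is finite-dimensional but not of abelian type. I know of no such surface (compare [BLP, §2]), and (b) covers all the examples of (1) given in [L1]. By (a), what remains is exactly an instance of the Hodge conjecture. The argument in [L1] does not establish that instance, and its argument for (4) also has an error. Section 7 explains both points.

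### The method

We map $X\times X$ to a fourfold $Y$ lying over $\mathrm{Sym}^2\mathbb P^1=\mathbb P^2$. The antisymmetric cycle attached to a pair of points depends only on its image in $Y$, and it vanishes over a line in $\mathbb P^2$. A canonical bundle computation shows that a general point of $Y$ can be moved over that line along a rational curve.

The fibres of $Y\to\mathbb P^2$ are Inose's surfaces, whose relation to Kummer surfaces is due to Inose and Shioda [I, S]. Passing from a genus one fibration to its Jacobian is the idea of Bloch, Kas and Lieberman [BKL].

## 2. Standard facts

"General" means "in a dense Zariski open subset".

On a smooth projective variety, $\mathrm{CH}_0$ is generated by the points of any dense open subset. A dominant generically finite rational map $\mu$ of such varieties induces maps $\mu_*$ and $\mu^*$ on $\mathrm{CH}_0$. These send a general point to its image and to the sum of its preimages, respectively. In particular, (V) is birationally invariant. If the target of $\mu$ is rational, all general fibres of $\mu$ have the same class.

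**Lemma 1.** *Let $\mu:X\dashrightarrow X'$ be a dominant rational map of smooth projective surfaces. Suppose that the points of a general fibre are equal to each other in $\mathrm{CH}_0(X)$. If $X'$ satisfies* (V), *then so does $X$.*

*Proof.* We have $\mu^*\mu_*=\deg\mu$ on general points, hence on $\mathrm{CH}_0(X)$. Apply $(\mu\times\mu)^*$ to the equality $\mu_*z\times\mu_*z'=\mu_*z'\times\mu_*z$. ∎

**Weierstrass forms.** Let $C$ be a smooth genus one curve over a field of characteristic zero, with a nonzero regular 1-form $\omega$. There are unique constants $g_2,g_3$ and a unique isomorphism of elliptic curves

$$
\theta_\omega:\mathrm{Pic}^0(C)\xrightarrow{\ \sim\ }\{\eta^2=4\xi^3-g_2\xi-g_3\}
$$

under which $\omega$ corresponds to $d\xi/\eta$. They are defined over the ground field, and $\theta_{-\omega}=-\theta_\omega$. For the curve $w^2=c_0m^4+6c_2m^2+4c_3m+c_4$ with $\omega=\pm dm/w$, the classical formulas [WW, §20.6] are

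$$
g_2=c_0c_4+3c_2^2,\qquad g_3=c_0c_2c_4-c_0c_3^2-c_2^3. \tag{2.1}
$$

**The Miyaoka–Mori theorem** ([MM]; [D, Theorem 3.6]). *Let $W$ be a projective variety and $C$ an irreducible complete curve in its smooth locus. If $K_W\cdot C<0$, then every point of $C$ lies on a rational curve in $W$.*

**Lemma 2.** *Let $G_2,G_3$ be polynomials on $\mathbb A^2$ of degrees at most $8$ and $12$. Let $p$ be a point of the threefold $\eta^2=4\xi^3-G_2\xi-G_3$ lying on a smooth fibre over $\mathbb A^2$. Then $p$ lies on a rational curve in this threefold whose image in $\mathbb A^2$ is not a point.*

*Proof.* Put $L=\mathcal O_{\mathbb P^2}(2)$, and view $G_2,G_3$ as sections of $L^4,L^6$. They define a projective Weierstrass fibration $\pi:W\to\mathbb P^2$. By adjunction,

$$
K_W=\pi^*(K_{\mathbb P^2}\otimes L)=\pi^*\mathcal O(-1).
$$

A singular point of $W$ is the unique singular point of its fibre, so $\dim\operatorname{Sing}W\le1$. Two general hyperplanes through $p$ therefore cut out a curve that avoids $\operatorname{Sing}W$ and does not contain the fibre through $p$. A component $C$ of this curve through $p$ has $K_W\cdot C<0$.

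Miyaoka–Mori gives a rational curve through $p$. It cannot lie in the fibre through $p$, which is an elliptic curve. ∎

## 3. A product of two elliptic curves

For $i=1,2$, let $E_i$ be the elliptic curve

$$
y_i^2=f_i(x_i)=x_i^3+A_ix_i+B_i,\qquad \Delta_i=4A_i^3+27B_i^2\ne0 .
$$

Put $a=A_1A_2$, $b=B_1B_2$ and $d=\Delta_1\Delta_2$. For $u\neq0$, consider the projective plane cubic and 1-form

$$
C_u:\ f_1(x_1)=u^2f_2(x_2),\qquad \omega_u=\frac{dx_1}{u\,f_2'(x_2)}=\frac{u\,dx_2}{f_1'(x_1)} .
$$

Since the $f_i$ have simple roots, $C_u$ is smooth for general $u$.

**Lemma 3.** *The pair $(C_u,\omega_u)$ has $g_2=12a$ and $g_3=\Delta_1u^{-2}+\Delta_2u^2-54b$.*

*Proof.* Choose $v$ with $v^3=u$, and substitute $(vx_1,x_2/v)$ for $(x_1,x_2)$. This replaces $u$ by $1$ and $(A_1,B_1,A_2,B_2)$ by $(v^{-2}A_1,v^{-3}B_1,v^2A_2,v^3B_2)$. It respects the 1-form and the claimed formulas, so we may assume $u=1$.

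With $m=x_1-x_2$, the equation becomes

$$
3m\,x_2^2+(3m^2+A_1-A_2)\,x_2+(m^3+A_1m+B_1-B_2)=0 .
$$

Its derivative in $x_2$ is $w=f_1'(x_1)-f_2'(x_2)$. Thus $w^2$ is the discriminant of this quadratic:

$$
w^2=-3m^4-6(A_1+A_2)m^2-12(B_1-B_2)m+(A_1-A_2)^2 .
$$

Also $dm=dx_1-dx_2=-w\,\omega_1$. Now (2.1) gives

$$
\begin{aligned}
g_2&=-3(A_1-A_2)^2+3(A_1+A_2)^2=12a,\\
g_3&=3(A_1+A_2)(A_1-A_2)^2+27(B_1-B_2)^2+(A_1+A_2)^3=\Delta_1+\Delta_2-54b. \qquad∎
\end{aligned}
$$

Setting $t=\Delta_2u^2$, we obtain Inose's surface

$$
S:\quad \eta^2=4\xi^3-12a\,\xi+54b-t-\frac dt . \tag{3.1}
$$

Its equation is symmetric in $E_1$ and $E_2$. It has two commuting involutions,

$$
\nu(\xi,\eta,t)=(\xi,-\eta,t),\qquad \tau(\xi,\eta,t)=(\xi,\eta,d/t).
$$

A general point $(P_1,P_2)\in E_1\times E_2$ determines $u=y_1/y_2$ and a point $k=(x_1,x_2)\in C_u$. Let $H$ be the divisor at infinity on $C_u$, and write $\theta_u=\theta_{\omega_u}$. Define a dominant rational map

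$$
\varphi_{12}:E_1\times E_2\dashrightarrow S,\qquad (\xi,\eta)=\theta_u(3k-H),\quad t=\Delta_2u^2 .
$$

Define $\varphi_{21}:E_2\times E_1\dashrightarrow S$ in the same way. Exchanging the two curves replaces $u$ by $1/u$. It leaves the cubic, the point $k$, the divisor $H$ and the 1-form unchanged, and it replaces $t$ by $\Delta_1u^{-2}=d/t$. Hence

$$
\varphi_{21}(P_2,P_1)=\tau\,\varphi_{12}(P_1,P_2). \tag{3.2}
$$

For a point $P$ of an elliptic curve, let $\langle P\rangle$ be the zero-cycle $[P]-[-P]$. The assignment $(P_1,P_2)\mapsto\langle P_1\rangle\times\langle P_2\rangle$ is a signed sum of four automorphisms, so it defines an endomorphism $\kappa$ of $\mathrm{CH}_0(E_1\times E_2)$.

**Lemma 4.** *For general $(P_1,P_2)$, the class $\langle P_1\rangle\times\langle P_2\rangle$ depends only on $p=\varphi_{12}(P_1,P_2)$. Denoting it by $\psi(p)$, we have $\psi(\tau p)=-\psi(p)$ for general $p\in S$.*

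*Proof.* Fix a general $u$. The curve $y_1=uy_2$ in $E_1\times E_2$, completed and normalized, is a double cover of $C_u$ with fibres $\pm(P_1,P_2)$. Pull back to this cover, push forward to $E_1\times E_2$, and apply $\frac12\kappa$. This gives a homomorphism

$$
\lambda_u:\mathrm{CH}_0(C_u)\to\mathrm{CH}_0(E_1\times E_2),\qquad \lambda_u(k)=\langle P_1\rangle\times\langle P_2\rangle .
$$

Over the points at infinity $P_1$ is the origin, so $\lambda_u(H)=0$. Therefore

$$
\langle P_1\rangle\times\langle P_2\rangle=\tfrac13\lambda_u(3k-H)=\tfrac13\lambda_u\theta_u^{-1}(\xi,\eta).
$$

Replacing $u$ by $-u$ negates both $\lambda_u$ and $\theta_u$. So the right side depends only on $p=(\xi,\eta,t)$. This defines $\psi$ and shows that $\psi(\nu p)=-\psi(p)$.

The projection $(\xi,\eta):S\to\mathbb A^2$ has general fibre $\{p,\tau p\}$. The general fibres of the composite $E_1\times E_2\dashrightarrow\mathbb A^2$ all have the same class. Applying $\kappa$, we find that $\psi(p)+\psi(\tau p)$ is independent of the general point $p$. It changes sign when $p$ is replaced by $\nu p$, so it is zero. ∎

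## 4. Proof of Theorem A

**Step 1: reduction to a fibration with a section.** We may assume that $X$ itself is fibred. The base is $\mathbb P^1$ because $q=0$. The relatively minimal Jacobian fibration $J\to\mathbb P^1$ has $\chi(\mathcal O_J)=\chi(\mathcal O_X)=2$ [CD, §5.3], so $J$ is an elliptic K3 surface.

Choose a divisor $D$ on $X$ of degree $n>0$ on the fibres. Map a point $P$ of a smooth fibre $F$ to $nP-D|_F\in\mathrm{Pic}^0(F)$. This defines a dominant map $X\dashrightarrow J$, and two points of a general fibre of this map differ by a torsion class. By Lemma 1, we may assume $X=J$.

Now $X$ has a Weierstrass equation

$$
y^2=x^3+A(s)x+B(s),\qquad \deg A\le8,\quad \deg B\le12 .
$$

Write $E_s$ for the fibres and $\sigma$ for fibrewise inversion, and put $\langle P\rangle=[P]-[\sigma P]$. The quotient $X/\sigma$ is birational to the $(s,x)$-plane, so the class $[P]+[\sigma P]$ is constant. Hence $\langle P\rangle-\langle Q\rangle=2([P]-[Q])$, and the classes $\langle P\rangle$ span the cycles of degree zero.

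It therefore suffices to prove that the endomorphism

$$
\Phi(P,Q)=\langle P\rangle\times\langle Q\rangle-\langle Q\rangle\times\langle P\rangle
$$

of $\mathrm{CH}_0(X\times X)$ is zero.

**Step 2: the fourfold.** Put $\Delta=4A^3+27B^2$ and

$$
a=A(s_1)A(s_2),\qquad b=B(s_1)B(s_2),\qquad d=\Delta(s_1)\Delta(s_2).
$$

These are polynomials of degrees at most $8$, $12$ and $24$ in the affine coordinates $(s_1+s_2,\,s_1s_2)$ of $\mathrm{Sym}^2\mathbb P^1=\mathbb P^2$. Equation (3.1) thus defines an irreducible fourfold $Y$ over $\mathbb A^2\subset\mathbb P^2$.

The construction of $\varphi_{12}$ works over the field $\mathbb C(s_1,s_2)$. It gives a dominant rational map $\varphi:X\times X\dashrightarrow Y$, of some degree $N$, which restricts to $\varphi_{12}$ on a general $E_{s_1}\times E_{s_2}$. Choose smooth projective models $Z$ of $X\times X$ and $\widetilde Y$ of $Y$ for which

$$
X\times X\xleftarrow{\ \beta\ }Z\xrightarrow{\ \varphi\ }\widetilde Y\longrightarrow\mathbb P^2
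$$

are morphisms. Set

$$
\Theta=\Phi\circ\beta_*\circ\varphi^*:\ \mathrm{CH}_0(\widetilde Y)\to\mathrm{CH}_0(X\times X).
$$

Fix a general $(s_1,s_2)$, then a general $(P_1,P_2)\in E_{s_1}\times E_{s_2}$, and let $p=\varphi(P_1,P_2)$. By (3.2) and Lemma 4, each preimage of $p$ has one of two forms, where $Q_i\in E_{s_i}$:

- $(Q_1,Q_2)$ with $\varphi_{12}(Q_1,Q_2)=p$. Then $\langle Q_1\rangle\times\langle Q_2\rangle=\langle P_1\rangle\times\langle P_2\rangle$.
- $(Q_2,Q_1)$ with $\varphi_{12}(Q_1,Q_2)=\tau p$. Then $\langle Q_1\rangle\times\langle Q_2\rangle=-\langle P_1\rangle\times\langle P_2\rangle$.

Since $\Phi$ is antisymmetric, its value at the preimage is $\Phi(P_1,P_2)$ in both cases. Thus

$$
\Theta(p)=N\,\Phi(P_1,P_2). \tag{4.1}
$$

**Step 3: $\Theta$ vanishes over a line.** Since $X$ has Euler number $24$, it has a singular fibre $E_{s_0}$. This fibre is a connected union of rational curves, so $\langle P\rangle=0$ for all $P\in E_{s_0}$.

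The unordered pairs $\{s_0,s\}$ form a line $\ell\subset\mathbb P^2$. Suppose $p'\in\widetilde Y$ lies over $\ell$. The class $\varphi^*p'$ is represented by a cycle on $\varphi^{-1}(p')$ [F, §8.1]. Every point in the image of this set in $X\times X$ has a coordinate in $E_{s_0}$. Hence $\Theta(p')=0$.

**Step 4: moving $p$ over that line.** Factor $\Delta=\delta_+\delta_-$ with $\deg\delta_\pm\le12$, and put $d_\pm=\delta_\pm(s_1)\delta_\pm(s_2)$. Then $d=d_+d_-$, and both factors have degree at most $12$ on $\mathbb A^2$.

Let $c\in\mathbb C^*$ be the value of $t/d_+$ at $p$. The hypersurface $t=c\,d_+$ of $Y$ passes through $p$, and it is an open subset of the threefold

$$
\eta^2=4\xi^3-12a\,\xi-\bigl(c\,d_++c^{-1}d_--54b\bigr).
$$

The coefficients have degrees at most $8$ and $12$. The fibre through $p$ is smooth, being the Jacobian of a smooth cubic $C_u$. So Lemma 2 gives a rational curve through $p$ that is not contracted in $\mathbb P^2$.

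The closure of this curve in $\widetilde Y$ maps onto a complete plane curve, so it contains a point $p'$ over $\ell$. Then $[p]=[p']$ in $\mathrm{CH}_0(\widetilde Y)$. By (4.1) and Step 3,

$$
N\,\Phi(P_1,P_2)=\Theta(p)=\Theta(p')=0 .
$$

General points generate $\mathrm{CH}_0(E_{s_1}\times E_{s_2})$, so $\Phi$ kills every point of $E_{s_1}\times E_{s_2}$. As $(s_1,s_2)$ was general, $\Phi$ kills a dense open subset of $X\times X$. Therefore $\Phi=0$. ∎

## 5. Proof of the Corollary

**Picard number at least 5, and case (3).** A projective K3 surface with $\rho\ge5$ has a genus one fibration [H, Proposition 11.1.3], so Theorem A applies. If $X$ has a Shioda–Inose structure, then by definition its transcendental lattice has the same rank as that of a Kummer surface. Hence $\rho(X)\ge17$.

**Singular sextics, and cases (4) and (5).** Take the pencil of lines through a singular point of the branch sextic. On a general such line, the sextic is a square times a binary quartic. So the preimage of the line has components of geometric genus at most one. A K3 surface is not covered by rational curves, so the preimage is irreducible of genus one. Theorem A applies. The sextics in (4) and (5) are reducible, hence singular.

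**Kunev surfaces, case (2).** We use the description of Catanese and Todorov [C, T]. A Kunev surface $X$ has $q=0$ and is birational to a bidouble plane

$$
z^2=F(x,y),\qquad w^2=G(x,y),
$$

where $F$ and $G$ are cubics. The double plane $X':v^2=FG$ is birational to a K3 surface. By the previous paragraph, a smooth model of $X'$ satisfies (V). We pass from $X'$ to $X$ as in [L2].

Let $\alpha_1$ and $\alpha_2$ change the signs of $z$ and $w$, respectively. Each quotient $X/\alpha_i$ is birational to a cubic surface, so it is birationally ruled. Since $q(X)=0$, it is rational. Therefore $[P]+[\alpha_iP]$ is a constant class $e_i$ for general $P$. It follows that

$$
[P]-[\alpha_2\alpha_1P]=e_1-e_2 .
$$

Replacing $P$ by $\alpha_2\alpha_1P$ negates the left side, so both sides are zero. The general fibres of $X\dashrightarrow X'$ are the pairs $\{P,\alpha_2\alpha_1P\}$, so Lemma 1 gives (V) for $X$. ∎

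## 6. Proof of Theorem B

Choose a point $o\in X$, and divisors $D_i$, $D_i^\vee$ giving dual bases of $\mathrm{NS}(X)_{\mathbb Q}$. Let $\iota$ exchange the factors of $X\times X$. Define correspondences

$$
\pi_T=\mathrm{id}_X-o\times X-X\times o-\sum_i D_i\times D_i^\vee,\qquad \Gamma=\tfrac12(1-\iota)\circ(\pi_T\times\pi_T).
$$

On cohomology, $\pi_T$ is the orthogonal projector onto $T$, and $\Gamma$ is the orthogonal projector onto $\bigwedge^2T$. On zero-cycles, $\pi_T$ sends $[P]$ to $[P]-[o]$. Thus $\Gamma$ projects $\mathrm{CH}_0(X\times X)$ onto the span of the cycles $z\times z'-z'\times z$, with $z,z'$ of degree zero. So (V) says exactly that $\Gamma$ kills zero-cycles.

**Proof of (a).** Suppose a cycle $e$ spans $\bigwedge^2T$. The intersection form on $T$ is positive definite, so $\deg(e^2)\ne0$. The correspondence

$$
\Gamma-\frac{e\times e}{\deg(e^2)}
$$

is homologically trivial. Kimura's theorem [K] says that a homologically trivial endomorphism of a finite-dimensional motive is nilpotent, and the motive of $X\times X$ is finite-dimensional. Since $e\times e$ kills zero-cycles, $\Gamma$ acts nilpotently on them. It also acts as a projector, so it acts as zero. This is the nilpotence argument of [L1].

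For the converse, which follows an observation of Voisin (see [BLP, §2]), suppose that $\Gamma$ kills zero-cycles. By Bloch–Srinivas [BS], $\Gamma$ is then rationally equivalent to a cycle supported on $D\times(X\times X)$, for some divisor $D\subset X\times X$. Write $\Gamma=(j\times\mathrm{id})_*\gamma$, where $j:\widetilde D\to X\times X$ is a resolution of $D$. For $e\in\bigwedge^2T$ we get

$$
e=\Gamma^*e=j_*(\gamma^*e).
$$

The class $\gamma^*e\in H^2(\widetilde D,\mathbb Q)$ is a Hodge class. It is algebraic by the Lefschetz $(1,1)$ theorem, and hence so is $e$.

**Proof of (b).** If $X$ is not of general type, its minimal model is either properly elliptic or a K3 surface with $\rho=20$. Theorem A applies in both cases.

Now suppose that the motive of $X$ is of abelian type. This means that it is a direct summand of a sum of Tate twists of the motive of an abelian variety $M$. Such a motive is finite-dimensional [K]. By (a), it suffices to find an algebraic correspondence acting on $T$ as a nonzero skew-adjoint endomorphism: its $T\otimes T$ component is then algebraic and spans $\bigwedge^2T$.

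We use a standard consequence of the theorems of Lieberman and Jannsen [Li, J]; see [A, Chapter 6]. The tensor category of homological motives generated by $M$ is the category of representations of a reductive, possibly disconnected, $\mathbb Q$-group $\mathsf G\subset\mathrm{GL}(H^1(M,\mathbb Q))$. The $\mathsf G$-equivariant maps are exactly those induced by algebraic correspondences. The homomorphism $h:\mathbb C^*\to\mathrm{GL}(H^1(M,\mathbb R))$ defining the Hodge structure takes values in $\mathsf G^0(\mathbb R)$.

The group $\mathsf G$ acts on $T$ by similitudes of the intersection form. Since $\dim T=2$, the identity component of the similitude group is a two-dimensional torus $R$. The map $\mathsf G^0\to R$ is onto, because $h(z)$ has eigenvalues $z^2$ and $\bar z^2$ on $T_{\mathbb C}$. As $\mathsf G^0$ is reductive and $R$ is commutative, the centre of $\mathsf G^0$ also maps onto $R$. So some rational element $\zeta$ of the Lie algebra of this centre acts on $T$ as a nonzero skew-adjoint endomorphism.

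On $H^1(M,\mathbb Q)$, the element $\zeta$ commutes with $h$. It therefore comes from $\mathrm{End}(M)\otimes\mathbb Q$, and so it commutes with all of $\mathsf G$. Its action on $T$ is then $\mathsf G$-equivariant, hence algebraic. ∎

## 7. Two steps in the original proof

These remarks refer to the arXiv text of [L1]. They are not used above.

**Case (1).** The proof in [L1] uses a lemma stating that the Hodge classes in $T\otimes T$ form the line spanned by $\pi_T$. They form a plane, spanned by the symmetric tensor $\pi_T$ and the line $\bigwedge^2T$. The slip is that a class $\lambda c+\mu\bar c$ is real when $\mu=\bar\lambda$, not when $\mu=\lambda$. By Theorem B(a), any proof of (1) must show that the omitted class is algebraic.

**Case (4).** The proof in [L1] ends with a smooth complete intersection of type $(2,4)$ in $\mathbb P^5$ whose equations are invariant under $\mathrm{diag}(1,1,1,-1,-1,-1)$. It asserts that this involution acts trivially on $H^{3,0}$ and on $\mathrm{CH}_0$. But the holomorphic 3-form is a residue, and it is multiplied by the determinant $-1$. By [BS], the action on $\mathrm{CH}_0$ is then nontrivial too. The statement of (4) is nevertheless true, by Section 5.
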